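\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathscr L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\bh}{\mathbf h}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \emph{#1}}

\begin{document}

\title[Classification of 2d reductions]{Tetrahedron Equation and Classification of 2d Reductions of the $q$-Oscillator $L$ Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
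Applying a linear form on the oscillator algebra to a product of $n$ 3d $L$ operators gives a matrix of size $4^n$. The trace and the boundary vectors of Kuniba and Sergeev are known to give solutions of the Yang--Baxter equation in this way. We prove the converse. For $n=2$ and every $n\ge4$, any such solution with three specified weights nonzero is equivalent to the quantum $R$ matrix for the antisymmetric tensor representations of $A^{(1)}_{n-1}$ or for spin representations of $B^{(1)}_n$, $D^{(1)}_n$, $D^{(2)}_{n+1}$, $D^{(1)}_{n+1}$, or to a constant limit of these. No representation of the oscillator algebra and no difference property is assumed. The statement fails for $n=1,3$.
\end{abstract}

\maketitle

\section{Introduction}
The tetrahedron equation \cite{Z} is the three-dimensional (3d) counterpart of the Yang--Baxter equation \cite{Bax} and a source of solutions to it. One composes $n$ copies of a 3d $L$ operator along one direction and closes that direction by a boundary condition. If the boundary condition is well chosen, an $R$ matrix remains, and $n$ becomes the rank of a quantum group.

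For the $q$-oscillator $L$ operator, Bazhanov and Sergeev \cite{BS} took the trace over the Fock space and found quantum $R$ matrices of type $A^{(1)}_{n-1}$. Kuniba and Sergeev \cite[Theorem 7.1]{KS} used two eigenvectors of the 3d $R$ matrix and found those for the spin representations of $B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$. They noticed that the boundary condition mirrors the shape of the Dynkin diagram. The same boundary conditions were later applied to oscillator representations \cite{KO}, to generalized quantum groups \cite{KOS} and to the reflection equation \cite{KP}.

These results show that particular boundary conditions are integrable. The classification of all integrable boundary conditions was named as a goal by Sergeev \cite{S}. It is not only a question about eigenvectors of the 3d $R$ matrix. A boundary condition may couple the two ends, it may use a representation other than the Fock space, and it may work for one value of $n$ only.

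In this paper we allow all these possibilities. A boundary condition is an arbitrary linear form $\phi$ on the oscillator algebra, depending meromorphically on two rapidities in an arbitrary connected complex manifold. We fix one value of $n$, impose the Yang--Baxter equation, and assume only that $\phi(1)$, $\phi(\bk)$ and $\phi(\bk^2)$ do not vanish identically. Theorem \ref{th:main} lists all such $\phi$ for $n\ne1,3$. Up to elementary equivalences they are the forms of \cite{BS,KS} and one more series, which realizes a half-spin representation of $D^{(1)}_{n+1}$ on $n$ layers. Thus the theorem of Kuniba and Sergeev is completed to a necessary and sufficient condition. Sufficiency follows easily from \cite{BS,KS}; necessity is the new result. The deformation parameter $p$ is subject only to $p^4\neq1$, so other roots of unity are included.

Section \ref{sec:gen} rewrites the Yang--Baxter equation as identities for words in three oscillators. Section \ref{sec:std} describes the forms in the list. Section \ref{sec:rel} collects the identities we need and reduces the problem to degree three. Section \ref{sec:main} states and proves the main theorem. Appendix \ref{sec:app} shows that $n=1,3$ are true exceptions and that the nonvanishing assumption cannot be replaced by invertibility. We do not classify these exceptional solutions.

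\section{Boundary forms and Yang--Baxter equation: General scheme}\label{sec:gen}
Let $p\in\C^\times$ with $p^4\ne1$. Fix $p^{1/2}$ and put $[2]=p+p^{-1}$. The oscillator algebra $\A$ has generators $\ba^\pm,\bk$ and relations
\begin{equation}\label{osc}
\bk\,\ba^\pm=p^{\pm1}\ba^\pm\bk,\qquad \ba^\pm\ba^\mp=1-p^{\mp1}\bk^2 .
\end{equation}
The monomials $\bk^m(\ba^\pm)^j$ form a basis. Let $\A_{\le n}$ be spanned by those of degree $m+j\le n$, and $\A_{\varepsilon\varepsilon'}$ by those with $(-1)^j=\varepsilon$, $(-1)^m=\varepsilon'$. As in \cite{KS}, the 3d $L$ operator is
\[
\LL=\begin{pmatrix}1&0&0&0\\0&-i\bk&\ba^+&0\\0&\ba^-&-i\bk&0\\0&0&0&1\end{pmatrix}
\in\A\otimes\mathrm{End}(\C^2\otimes\C^2),
\]
with occupation numbers ordered as $(0,0),(1,0),(0,1),(1,1)$.

Let $\V=(\C^2)^{\otimes n}$, with basis $e_{0\ldots0},\dots,e_{1\ldots1}$. Split it as $\V_+\oplus\V_-$ by the parity of the particle number. Let $\LL^{(r)}$ act on the $r$th layer of $\V\otimes\V$. The entries of $\LL^{(1)}\cdots\LL^{(n)}$ span $\A_{\le n}$ and are distributed as follows:
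\begin{equation}\label{par}
\begin{aligned}
\A_{++}&:\ \V_\pm\otimes\V_\pm\to\V_\pm\otimes\V_\pm,&\quad
\A_{+-}&:\ \V_\pm\otimes\V_\mp\to\V_\pm\otimes\V_\mp,\\
\A_{--}&:\ \V_\pm\otimes\V_\pm\to\V_\mp\otimes\V_\mp,&
\A_{-+}&:\ \V_\pm\otimes\V_\mp\to\V_\mp\otimes\V_\pm .
\end{aligned}
\end{equation}

Let $S$ be a connected complex manifold, possibly a point. A \emph{boundary form} is a linear map $\phi$ from $\A_{\le n}$ to the meromorphic functions on $S\times S$. Put $R[\phi]=\phi(\LL^{(1)}\cdots\LL^{(n)})$. We call $\phi$ \emph{integrable} if $R=R[\phi]$ satisfies
\begin{equation}\label{ybe}
R_{ab}(\lambda,\mu)R_{ac}(\lambda,\nu)R_{bc}(\mu,\nu)
=R_{bc}(\mu,\nu)R_{ac}(\lambda,\nu)R_{ab}(\lambda,\mu)
\end{equation}
on $\V^{\otimes3}$, and \emph{nondegenerate} if $\phi(1)\phi(\bk)\phi(\bk^2)\ne0$. We always compute in fields of meromorphic functions, so $f\ne0$ means that $f$ is not identically zero.

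For a function $f$ on $S\times S$ we write
\[
f_1=f(\lambda,\mu),\qquad f_2=f(\lambda,\nu),\qquad f_3=f(\mu,\nu).
\]
We call $y$ \emph{multiplicative} if $y_2=y_1y_3$. Fixing $\nu$, one sees that this means $y=0$ or $y=h(\lambda)/h(\mu)$.

\begin{lemma}\label{le:f}
Let $y$ be multiplicative.
\begin{itemize}
\item[(a)] If $f_1=f_3$, then $f$ is constant.
\item[(b)] If $f_2=f_1y_3=y_1f_3$, then $f$ is a constant multiple of $y$.
\item[(c)] If $y\ne0,1$, then $y_1,y_3$ are algebraically independent over $\C$, and $1-cy_2$ is not of the form $f_1f_3$ for any $c\in\C^\times$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), $f$ depends on neither argument. Part (b) is clear for $y=0$; otherwise apply (a) to $f/y$. In (c), $h$ is nonconstant. For fixed generic $\mu$, the functions $y_1,y_3$ then vary independently, and $1-ch(\lambda)/h(\nu)$ is not a function of $\lambda$ times a function of $\nu$.
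\end{proof}

We refer to the following elements of $\A^{\otimes3}$ as \emph{letters}:
\begin{align*}
X^\pm&=\ba_1^\pm\bk_2,&\bar X^\pm&=\ba_1^\pm\bk_3+\bk_1\ba_2^\pm\ba_3^\mp,&u&=\bk_1\bk_2,\\
Y^\pm&=\ba_2^\pm,&\bar Y^\pm&=\ba_1^\pm\ba_3^\pm-\bk_1\ba_2^\pm\bk_3,&v&=\bk_2\bk_3,\\
Z^\pm&=\bk_2\ba_3^\pm,&\bar Z^\pm&=\bk_1\ba_3^\pm+\ba_1^\mp\ba_2^\pm\bk_3,&
W^\pm&=\ba_1^\pm\ba_2^\mp\ba_3^\pm-\bk_1\bk_3 .
\end{align*}
The bar becomes an involution of the set of letters by $\bar u=u$, $\bar v=v$, $\bar W^\pm=W^\mp$. It acts on words letter by letter.

\begin{proposition}\label{pr:word}
Put $\Phi=\phi_1\otimes\phi_2\otimes\phi_3$. Then $\phi$ is integrable if and only if $\Phi(w)=\Phi(\bar w)$ for all words $w$ of length at most $n$.
\end{proposition}
\begin{proof}
The products $\LL_{1,ab}\LL_{2,ac}\LL_{3,bc}$ and $\LL_{3,bc}\LL_{2,ac}\LL_{1,ab}$ conserve the particle number. Both equal $1$ on the empty and on the full state. On one-particle states they are
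\[
\begin{pmatrix}-u&-i\bar X^+&\bar Y^+\\-iX^-&W^-&-i\bar Z^+\\Y^-&-iZ^-&-v\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-u&-iX^+&Y^+\\-i\bar X^-&W^+&-iZ^+\\\bar Y^-&-i\bar Z^-&-v\end{pmatrix}.
\]
On one-hole states the superscripts $\pm$ are exchanged. An entry of either side of \eqref{ybe} is $\Phi$ applied to a product of such entries, one for each layer, and their positions can be chosen freely.
\end{proof}

Two forms are \emph{equivalent} if they are related by the following operations.
\begin{itemize}
\item[(E1)] Multiplication by a nonzero function.
\item[(E2)] Change of sign on $\A_{+-}$, or on $\A_{--}$.
\item[(E3)] Composition with the anti-automorphism $\ba^\pm\mapsto\ba^\mp$, $\bk\mapsto\bk$.
\item[(E4)] Composition with the isomorphism $\ba^\pm\mapsto\ba^\mp$, $\bk\mapsto\bk$ between the algebras with parameters $p$ and $p^{-1}$.
\end{itemize}
They preserve nondegeneracy and integrability. Indeed, (E3) transposes $R$ and reverses the order of layers, and (E4) exchanges particles and holes. The sign change on $\A_{--}$ is conjugation by $G\otimes G$, where $G=1$ on $\V_+$ and $G=i$ on $\V_-$. The two sign changes together amount to $\bk\mapsto-\bk$, which multiplies $w$ and $\bar w$ by the same sign.

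Whenever $\phi(\bk^m)\neq0$ we define the \emph{moments}
\[
\bigl(\kappa,\,K,\,\alpha^\pm,\,\beta^\pm,\,\delta^\pm\bigr)(m)
=\frac{\phi(\bk^m\OO)}{\phi(\bk^m)}\quad\text{for}\quad
\OO=\bk,\ \bk^2,\ \ba^\pm,\ (\ba^\pm)^2,\ \bk\ba^\pm ,
\]
and set $U(m)=1-p^{-1}K(m)$, $V(m)=1-pK(m)$. The argument $m=0$ is omitted, and $K',U',V'$ stand for $K(1),U(1),V(1)$. Note that $U(m)$ and $V(m)$ are never both zero, and that (E4) exchanges them. Moreover
\begin{equation}\label{zeta}
U(m)=\zeta V(m)\ \Longrightarrow\ K(m)=\frac{p(1-\zeta)}{1-p^2\zeta},\quad V(m)=\frac{1-p^2}{1-p^2\zeta}.
\end{equation}

\section{Standard forms and quantum $R$ matrices}\label{sec:std}
For the moment let $p,\xi,\eta,z$ be indeterminates. Let $F$ be the Fock space, with $\ba^-|0\rangle=0$, $\langle0|\ba^+=0$ and $\bk=p^{\bh+1/2}$, where $\bh$ is the number operator. The boundary vectors of \cite[Section 4]{KS} are
\[
|\chi_1(\eta)\rangle=(\eta\ba^+;p)_\infty^{-1}|0\rangle,\qquad
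|\chi_2(\eta)\rangle=(\eta(\ba^+)^2;p^4)_\infty^{-1}|0\rangle .
\]
They satisfy
\begin{equation}\label{chi}
\begin{gathered}
\eta\ba^+|\chi_1\rangle=(1-p^{-1/2}\bk)|\chi_1\rangle,\qquad
\ba^-|\chi_1\rangle=\eta(1+p^{1/2}\bk)|\chi_1\rangle,\\
\ba^-|\chi_2\rangle=\eta\ba^+|\chi_2\rangle .
\end{gathered}
\end{equation}
The dual vectors $\langle\chi_s(\xi)|$ satisfy the transposed relations, with $\ba^\pm$ exchanged and $\xi$ in place of $\eta$. Write $\langle\OO\rangle^{st}_{\xi,\eta}=\langle\chi_s(\xi)|\OO|\chi_t(\eta)\rangle$, a formal power series. We define the following forms, each with a spectral parameter $z$.

\step{The forms $\psi^{11},\psi^{21},\psi^{12}$.} Put $\psi^{st}(\OO)=\langle\OO\rangle^{st}_{\xi,\eta}/\langle1\rangle^{st}_{\xi,\eta}$ and $z=\xi^t\eta^s$. The families $\psi^{12}$ and $\psi^{21}$ are related by (E3).

\step{The forms $\psi^{22},\psi^{\rm tr}$.} They vanish on $\A_{-\pm}$ and involve a scalar $\rho$ and signs $\epsilon,\epsilon'$. Put $z=\xi\eta$ and
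\[
\psi^{22}(\OO)=\frac{\langle\OO\rangle^{22}_{\xi,\eta}}{\langle1\rangle^{22}_{\xi,\eta}}\ \text{ on }\A_{++},\qquad
\psi^{22}(\OO)=\rho\,\frac{\langle\OO\rangle^{22}_{\epsilon\xi,\epsilon'\eta}}{\langle\bk\rangle^{22}_{\epsilon\xi,\epsilon'\eta}}\ \text{ on }\A_{+-}.
\]
Define $\psi^{\rm tr}$ likewise, using $\mathrm{Tr}_F(z^\bh\OO)$ on $\A_{++}$ and $\mathrm{Tr}_F((\epsilon z)^\bh\OO)$ on $\A_{+-}$.

\step{The half-spin form $\psi^{\rm h}$.} Put $z=\xi^2\eta$ and $\psi^{\rm h}(\OO)=\langle\ell\,\OO\rangle^{22}_{\xi^2,\eta}/\langle1\rangle^{22}_{\xi^2,\eta}$, where $\ell=1,\,-i\bk,\,\xi\ba^-,\,0$ for $\OO$ in $\A_{++},\A_{+-},\A_{-+},\A_{--}$ respectively.

\smallskip
The relations \eqref{osc} and \eqref{chi} give the moments. For $\psi^{11},\psi^{21},\psi^{12}$ they are
\begin{equation}\label{m1}
\alpha^\pm(m)=g_\pm^m\,y^\pm\bigl(1+p^{1/2}\kappa(m)\bigr),\qquad
\kappa(m)=p^{1/2}\frac{1-(g_+g_-)^mz}{1+p(g_+g_-)^mz},
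\end{equation}
where $(y^+,y^-;g_+,g_-)$ is $(\xi,\eta;p,1)$, $(\xi\eta,\eta;p^2,1)$, $(\xi,\xi\eta;p,p)$ respectively. For the others we have
\begin{align}
\psi^{\rm tr}:\ &U(m)=(\epsilon p)^mzV(m),\quad\beta^\pm(m)=0;\label{m2}\\
\psi^{22}:\ &U(m)=(\epsilon\epsilon'p^2)^mzV(m),\notag\\
&\beta^+(m)=(\epsilon p^2)^m\xi V(m),\quad\beta^-(m)=\epsilon'^m\eta V(m);\label{m3}\\
\psi^{\rm h}:\ &U(m)=p^{4\lceil m/2\rceil}zV(m),\quad\kappa(1)=i,\quad\delta^\pm=0,\notag\\
&(\alpha^+,\alpha^-,\beta^+,\beta^-)=(\xi,\xi\eta,\xi^2,\eta)V.\label{m4}
\end{align}
The same relations reduce any value of these forms to values on powers of $\bk$. Hence all values are polynomials in $p^{\pm1/2},\xi,\eta,z,\rho$ and the $(1\pm p^jz)^{-1}$, $j\ge1$.

A \emph{standard form} is obtained by specializing $p$, substituting multiplicative functions for $\xi,\eta$ (for $z$ in $\psi^{\rm tr}$), and substituting any nonzero function for $\rho$. We require $z\ne1$, and $\xi\ne0$ in $\psi^{\rm h}$. So $z$ is either zero or nonconstant.

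\begin{proposition}\label{pr:std}
A standard form $\psi$ is integrable for every $n$, and $\psi(\bk^m)\ne0$ for all $m$. A product of two or of four factors of the type $K_1(m)$, $K_3(l)$ is never $1$.
\end{proposition}
\begin{proof}
By \eqref{zeta} and \eqref{m1}--\eqref{m4}, $\kappa\neq0$, and each $K(m)$ is a rational function of $z$ with value $p$ at $z=0$. This gives $\psi(\bk^m)\ne0$. The last assertion follows from Lemma \ref{le:f}(c) and $p^4\ne1$.

By \cite{BS} and \cite[Theorem 3.1, Proposition 4.1]{KS}, there is an invertible operator $\mathscr R$ on $F^{\otimes3}$ with the following properties. It satisfies $\mathscr Rw\mathscr R^{-1}=\bar w$ for all words. It commutes with $\bh_1+\bh_2$ and $\bh_2+\bh_3$. It fixes $|\chi_s(x)\rangle\otimes|\chi_s(xy)\rangle\otimes|\chi_s(y)\rangle$ and the dual vector. So $\langle\,\cdot\,\rangle^{st}_{\xi,\eta}$ and $\mathrm{Tr}_F(z^\bh\,\cdot\,)$ satisfy \eqref{ybe} as power series when $\xi_2=\xi_1\xi_3$, $\eta_2=\eta_1\eta_3$, $z_2=z_1z_3$. After normalization these identities are rational and can be specialized.

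For $\psi^{22}$ and $\psi^{\rm tr}$, equation \eqref{ybe} splits over the sectors $\V_{\varepsilon_1}\otimes\V_{\varepsilon_2}\otimes\V_{\varepsilon_3}$. In each sector none or two of the three factors use $\A_{+-}$. Thus the scalars cancel and the signs respect multiplicativity.

For $\psi^{\rm h}$, add a layer on the left and identify $\V$ with the even part of $\C^2\otimes\V$. Consider the $(n+1)$-layer matrix $R[\psi^{22}]$ with parameters $(\xi^2,\eta)$ on this even part. In the cases $\A_{++},\A_{+-},\A_{-+},\A_{--}$ of \eqref{par}, the new layer contributes $1,-i\bk,\ba^\pm,0$. On $\langle\chi_2(\xi^2)|$, the element $\ba^\pm$ acts as $\xi^{\pm1}\cdot\xi\ba^-$. Write $\xi=h(\lambda)/h(\mu)$ and let $N_0$ be the occupation number of the new layer. Then our matrix is the conjugate of $R[\psi^{\rm h}]$ by $h(\lambda)^{N_0}\otimes h(\mu)^{N_0}$. Such a conjugation preserves \eqref{ybe}.
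\end{proof}

For generic $p$ and $z\ne0$, the matrices $R[\psi]$ are the following quantum $R$ matrices, up to a diagonal gauge and the normalization of blocks. In blocks of mixed parity the spectral parameter is $\pm z$.
\[
\begin{array}{c|c|c|c|c}
\psi^{\rm tr}&\psi^{11}&\psi^{21}&\psi^{22}&\psi^{\rm h}\\\hline
A^{(1)}_{n-1}&D^{(2)}_{n+1}&B^{(1)}_n&D^{(1)}_n&D^{(1)}_{n+1}\\
\text{antisymmetric tensors}&\text{spin}&\text{spin}&\text{both half-spin}&\text{one half-spin}
\end{array}
\]
The first column is due to \cite{BS}. The others are \cite[Theorem 7.1]{KS} with $p^{1/2}=iq$, applied to $n+1$ layers in the last column.

\section{Relations among the moments}\label{sec:rel}
Let $\phi$ be integrable and nondegenerate, with $\phi(1)=1$. Apply Proposition \ref{pr:word} to $u^mv^lw$, where $m+l\le2$ and the total length is at most $n$. We call the result the relation for $w$ \emph{at $(m,l)$}. In it, moments with subscripts $1,2,3$ have the arguments $m,m+l,l$. If no position is mentioned, we mean $(0,0)$.

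From \eqref{osc} we have
\begin{align}
\bar Y^+\bar Y^-&=\ba_1^+\ba_1^-\ba_3^+\ba_3^-+\bk_1^2\ba_2^+\ba_2^-\bk_3^2
-\bk_1\bk_3(p^{-2}\ba_1^+\ba_2^-\ba_3^++\ba_1^-\ba_2^+\ba_3^-),\label{ex1}\\
(\bar Y^\pm)^2&=(\ba_1^\pm\ba_3^\pm)^2-(1+p^{\mp2})\bk_1\bk_3\ba_1^\pm\ba_2^\pm\ba_3^\pm+\bk_1^2(\ba_2^\pm)^2\bk_3^2,\label{ex2}\\
(\bar X^\pm)^2&=(\ba_1^\pm)^2\bk_3^2+[2]\bk_1\bk_3\ba_1^\pm\ba_2^\pm\ba_3^\mp+\bk_1^2(\ba_2^\pm\ba_3^\mp)^2 .\notag
\end{align}
Each relation below is named after its word, all of whose letters carry the sign $\pm$.
\begin{gather}
\alpha_2^\pm(1+\kappa_1\kappa_3)=\alpha_1^\pm\alpha_3^\pm,\tag{$Y$}\label{Y}\\
(\kappa_2-\kappa_3)\alpha_1^\pm=\kappa_1\alpha_2^\pm\alpha_3^\mp,\tag{$X$}\label{X}\\
(\kappa_2-\kappa_1)\alpha_3^\pm=\kappa_3\alpha_2^\pm\alpha_1^\mp,\tag{$Z$}\label{Zr}\\
\beta_2^\pm(1-K_1K_3)=\beta_1^\pm\beta_3^\pm-(1+p^{\mp2})\delta_1^\pm\alpha_2^\pm\delta_3^\pm,\tag{$YY$}\label{YY}\\
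(K_2-K_3)\beta_1^\pm=K_1\beta_2^\pm\beta_3^\mp+[2]\delta_1^\pm\alpha_2^\pm\delta_3^\mp,\tag{$XX$}\label{XX}\\
\alpha_1^\pm\delta_2^\pm=\beta_1^\pm\delta_3^\pm+\delta_1^\pm\alpha_2^\pm(1-[2]K_3)-p^{\pm1}K_1\beta_2^\pm\delta_3^\mp,\tag{$XY$}\label{XY}\\
\beta_1^\pm\kappa_2\alpha_3^\pm-\kappa_1\beta_2^\pm\alpha_3^\mp=\kappa_3(\alpha_1^\pm\alpha_2^\pm+p^{\mp1}\delta_1^\pm\delta_2^\pm).\tag{$X\bar Y$}\label{XYb}
\end{gather}
Replacing $X$ by $Z$ exchanges the subscripts $1$ and $3$. The word $Y^+Y^-$ gives
\begin{equation}\label{K1}
K_2(1-K_1K_3)=K_1+K_3-[2]K_1K_3+E,\qquad E=p^{-1}\delta_1^+\alpha_2^-\delta_3^++p\,\delta_1^-\alpha_2^+\delta_3^- .
\end{equation}
Since $(1-p^2)(1-K_1K_3)=V_1V_3-p^2U_1U_3$, this is the same as
\begin{equation}\label{K2}
U_1V_2U_3-V_1U_2V_3=(p^{-1}-p)E .
\end{equation}

The next three relations are used only at $(0,0)$. Put
\[
\gamma^\pm=\phi(\bk^2\ba^\pm),\qquad\theta^\pm=\phi((\ba^\pm)^3),\qquad
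\Lambda=\frac{p^2V_1'V_3'-U_1'U_3'}{1-p^2}.
\]
One has $p^{\mp2}\Lambda=1-K_1'K_3'-(1+p^{\mp2})(1-p^{\mp1}K_1')(1-p^{\mp1}K_3')$, and
\begin{gather}
(\kappa_1\kappa_3+K_1K_3)\theta_2^\pm=\alpha_1^\pm\beta_2^\pm\alpha_3^\pm-\beta_1^\pm\alpha_2^\pm\beta_3^\pm+(1+p^{\mp2})\delta_1^\pm\beta_2^\pm\delta_3^\pm,\tag{$YY\bar Y$}\label{YYY}\\
\begin{aligned}
\theta_1^\pm K_2\alpha_3^\pm-K_1\theta_2^\pm\beta_3^\mp={}&\beta_1^\pm\alpha_2^\pm K_3+[2]\delta_1^\pm\beta_2^\pm\delta_3^\mp\\
&+p^{\mp2}\kappa_1\beta_1^\pm(1)\gamma_2^\pm\kappa_3,
\end{aligned}\tag{$XX\bar Y$}\label{XXY}\\
\begin{aligned}
&\kappa_1\kappa_3\bigl(p^{\mp2}\Lambda\beta_2^\pm-p^{\mp4}\beta_1^\pm(1)\beta_3^\pm(1)\bigr)+\gamma_1^\mp\theta_2^\pm\gamma_3^\mp\\
&\qquad=p^{\mp3}(\gamma_1^\pm\alpha_2^\pm\alpha_3^\pm+\alpha_1^\pm\alpha_2^\pm\gamma_3^\pm-\alpha_1^\pm\gamma_2^\pm\alpha_3^\pm)\\
&\qquad\quad-(p^{\mp2}+p^{\mp4}+p^{\mp6})\gamma_1^\pm\alpha_2^\pm\gamma_3^\pm .
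\end{aligned}\tag{$YYW$}\label{YYW}
\end{gather}

\begin{lemma}\label{le:even}
Let $n\geq2$, $\delta^\pm=0$ and $V\ne0$. Then $z=U/V$ and $x^\pm=\beta^\pm/V$ are multiplicative, and $z\ne1$. Either $x^+=x^-=0$ or $x^+x^-=z$.
\end{lemma}
\begin{proof}
Equation \eqref{K2} says $z_2=z_1z_3$, and $K\ne0$ gives $z\ne1$. By \eqref{zeta},
\begin{equation}\label{KV}
1-K_1K_3=V_1V_3/V_2,\qquad K_2-K_3=z_3K_1V_2V_3/V_1 .
\end{equation}
So \eqref{YY} reads $x_2^\pm=x_1^\pm x_3^\pm$, and \eqref{XX} reads $x_1^\pm(z_3-x_3^+x_3^-)=0$.
\end{proof}

\begin{proposition}\label{pr:prop}
Let $n\ge4$. If an integrable form $\phi$ agrees with a standard form $\psi$ on $\A_{\le3}$, then it agrees with $\psi$ on $\A_{\le n}$.
\end{proposition}
\begin{proof}
Suppose they agree on $\A_{\le d-1}$, where $4\le d\le n$. For each monomial of degree $d$ we give a relation that expresses its value through values of lower degree. For $\bk^d$ take the word $uv^{d-3}Y^+Y^-$. By \eqref{ex1}, the only value of degree $d$ that occurs is $\phi_2(\bk^d)$. Its coefficient is a nonzero multiple of $1-K_1(1)K_3(d-3)$, which is nonzero by Proposition \ref{pr:std}.

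For $\bk^{d-j}(\ba^\pm)^j$ with $j\ge1$ take $w=u^mv^l(Y^\pm)^a(\bar Y^\pm)^b$ with
\[
a+b=j,\qquad a>b\ge0,\qquad m+l=d-j,\qquad m+b\ge1,\qquad l+b\ge1 .
\]
In $w$ and $\bar w$, the first and third oscillators have degree less than $d$. The only value of degree $d$ is $\phi_2(\bk^{d-j}(\ba^\pm)^j)$. Its coefficient is $T_b-T_a$, where $T_r=(-1)^r\psi_1(\bk^{m+r})\psi_3(\bk^{l+r})$. So we need a choice with $T_a/T_b\ne1$.

If $j$ is even, take $a=b+2$. Admissible $m,l$ exist because $d\ge4$, and $T_a/T_b=K_1(m+b)K_3(l+b)\ne1$.

If $j<d$ is odd, take $a=b+1$. Since $d\ge4$, there are two admissible pairs $(m,l)$ and $(m+1,l-1)$. The product of their ratios $T_a/T_b$ is $K_1(m+b)K_3(l+b-1)\ne1$, so one of them works.

If $j=d=2c+1$, then $c\ge2$, and both $(a,b)=(c+1,c)$ and $(c+2,c-1)$ are admissible. The product of their ratios is $K_1(c-1)K_1(c)K_3(c-1)K_3(c)\ne1$.
\end{proof}

\section{Main theorem}\label{sec:main}

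\begin{theorem}\label{th:main}
Let $p^4\ne1$, and let $n=2$ or $n\ge4$. For a nondegenerate boundary form $\phi$ on $\A_{\le n}$, the matrix $R[\phi]$ satisfies the Yang--Baxter equation \eqref{ybe} if and only if $\phi$ is equivalent to a standard form of one of the types
\[
\psi^{\rm tr},\quad\psi^{11},\quad\psi^{21},\quad\psi^{22},\quad\psi^{\rm h}.
\]
For $n=1$ and $n=3$ the ``only if'' part is false.
\end{theorem}

\begin{remark}
The correspondence between boundary conditions and Dynkin diagrams in \cite[Remark 7.2]{KS} is therefore exhaustive for this $L$ operator. For $z\ne0$ the diagram is a cycle, or a chain each of whose ends is a fork or a double bond pointing outward. Every solution in the theorem is trigonometric or constant, up to gauge and the normalization of blocks, although $S$ was arbitrary.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
The ``if'' part is Proposition \ref{pr:std}, and the last assertion is proved in Appendix \ref{sec:app}. Let $\phi$ be integrable and nondegenerate with $\phi(1)=1$. We first show that, up to equivalence, it agrees with a standard form on $\A_{\le2}$. This needs only $n\ge2$. Statements about $m=2$ made along the way assume $n\ge4$ and are used afterwards.

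\step{Case I: $\alpha^+\alpha^-\ne0$.}
We begin with Baxter's parametrization of the six-vertex model \cite[Chapter 9]{Bax}. Let $m\le2$. If $\alpha^+(m)=\alpha^-(m)=0$, then \eqref{Zr} at $(m,0)$ and \eqref{X} at $(0,m)$ show that $\kappa(m)$ is constant.

Otherwise choose a sign with $\alpha^\pm(m)\ne0$ and work at $(m,0)$ or $(0,m)$. By \eqref{Y} we have $1+\kappa_1\kappa_3\ne0$, and \eqref{X}, \eqref{Zr} become
\[
(\kappa_2-\kappa_3)(1+\kappa_1\kappa_3)=\kappa_1\alpha_3^+\alpha_3^-,\qquad
(\kappa_2-\kappa_1)(1+\kappa_1\kappa_3)=\kappa_3\alpha_1^+\alpha_1^- .
\]
Their difference is $\kappa_3(\alpha_1^+\alpha_1^--1+\kappa_1^2)=\kappa_1(\alpha_3^+\alpha_3^--1+\kappa_3^2)$. At $(0,0)$ this shows that $D=(\alpha^+\alpha^--1+\kappa^2)/\kappa$ is constant. Write $D=\omega-\omega^{-1}$ and $\sigma=\omega^2$. Then
\begin{equation}\label{six}
\alpha^+(m)\alpha^-(m)=\bigl(1+\omega\kappa(m)\bigr)\bigl(1-\omega^{-1}\kappa(m)\bigr),\qquad
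\kappa_2=\frac{\kappa_1+\kappa_3+D\kappa_1\kappa_3}{1+\kappa_1\kappa_3}.
\end{equation}
In particular $(1+\omega\kappa_2)(1+\kappa_1\kappa_3)=(1+\omega\kappa_1)(1+\omega\kappa_3)$. By \eqref{Y}, the functions $y^\pm=\alpha^\pm/(1+\omega\kappa)$ are multiplicative. Put $z=y^+y^-$. If $1+\omega\kappa(m)\ne0$, Lemma \ref{le:f}(b) gives constants $g_\pm$, depending on $m$, with
\begin{equation}\label{g}
\alpha^\pm(m)=g_\pm y^\pm\bigl(1+\omega\kappa(m)\bigr),\qquad
\frac{1-\omega^{-1}\kappa(m)}{1+\omega\kappa(m)}=\tau z,\qquad\tau=g_+g_- .
\end{equation}
If $\sigma\ne-1$, then $z\ne0,1$. If $\sigma=-1$, then $z=1$, and $r=\kappa/(1+\omega\kappa)\neq0$ satisfies $r_2=r_1+r_3$ by \eqref{six}. In both cases $\kappa_1,\kappa_3$ at $(0,0)$ are algebraically independent.

\step{Case Ia: $\alpha^+\alpha^-\ne0$ and $(\delta^+,\delta^-)\ne(0,0)$.}
Suppose $\sigma=-1$. If $1+\omega\kappa(1)\ne0$, then \eqref{g} holds for $m=1$, and $\kappa(1)/(1+\omega\kappa(1))-r$ is constant by \eqref{six}. Otherwise $\kappa(1)=\omega$, and \eqref{Y} shows that $\alpha^\pm(1)/y^\pm$ is constant. In both cases \eqref{K1} is a rational identity in $r_1,r_3$. Let $r_3\to\infty$. Then $K_2,K_3\to-1$, and $E\to0$ because it contains the factor $1+\omega\kappa_2$. We get $([2]+2)K_1=0$, which is impossible.

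So the two choices $\omega$ and $-\omega^{-1}$ are distinct, and we take one with $1+\omega\kappa(1)\ne0$. By \eqref{g} for $m=1$,
\[
\kappa=\omega\frac{1-z}{1+\sigma z},\quad
\alpha^\pm=y^\pm\Gamma,\quad\delta^\pm=\omega g_\pm y^\pm\Omega,\quad
K=\sigma\Omega\frac{1-\tau z}{1+\sigma},
\]
where $(g_+,g_-)\ne(0,0)$ and
\[
\Gamma=\frac{1+\sigma}{1+\sigma z},\qquad\Omega=\frac{(1+\sigma)(1-z)}{(1+\sigma z)(1+\sigma\tau z)} .
\]
Write $\beta^\pm=(y^\pm)^2B^\pm$ and $G_\pm=p^{\mp1}g_\pm^2$. Relation \eqref{XYb} becomes
\[
\frac{z_1B_1^\pm}{\kappa_1}-\frac{z_2B_2^\pm}{\kappa_2}
=\frac{1+\sigma}{\omega}\left(\frac{z_1-z_2}{(1-z_1)(1-z_2)}+\frac{\sigma G_\pm(z_1-z_2)}{(1+\sigma\tau z_1)(1+\sigma\tau z_2)}\right).
\]
This says that $f=z(B^\pm-\Gamma-\sigma G_\pm\Omega)/\kappa$ satisfies $f_1=f_2$. Exchanging $1$ and $3$ gives $f_3=f_2$. Hence, with constants $C_\pm$,
\begin{equation}\label{B}
B^\pm=\Gamma+\Omega\Bigl(\sigma G_\pm+C_\pm\frac{1+\sigma\tau z}{z}\Bigr).
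\end{equation}

Now \eqref{K2} is a rational identity in $z_1,z_3$, with $E=\sigma(G_++G_-)z_2\Omega_1\Gamma_2\Omega_3$. At $z_1=z_3=0$ it gives $\sigma=p^{\pm1}$. By (E4) and (E2) we may take $\omega=p^{1/2}$. Then $U=(1+p)(1+\tau)z+O(z^2)$ and $V=1-p^2+O(z)$, so the coefficient of $z_1z_3$ gives
\begin{equation}\label{curve}
(1+p)(p^{-1}g_+^2+p\,g_-^2)=(1+\tau)(p+\tau).
\end{equation}
Next, \eqref{XY} reads
\[
g_\pm\Gamma_1\Omega_2=g_\pm B_1^\pm\Omega_3+g_\pm\Omega_1\Gamma_2(1-[2]K_3)-p^{\pm1}g_\mp K_1z_3B_2^\pm\Omega_3 .
\]
Let $z_3\to0$, so that $z_3B_2^\pm\to(1+p)C_\pm/z_1$. With \eqref{B} we obtain
\begin{equation}\label{C}
\begin{aligned}
g_+(g_+^2-p^2)z+C_+\bigl(g_+(1+p\tau z)-p^2g_-(1-\tau z)\bigr)&=0,\\
p^2g_-(g_-^2-1)z+C_-\bigl(g_-(1+p\tau z)-g_+(1-\tau z)\bigr)&=0 .
\end{aligned}
\end{equation}
If $C_+\ne0$, then $g_+=p^2g_-$, hence $C_-=0$ and $g_-^2=1$. If $C_-\ne0$, then $g_+=g_-$, hence $C_+=0$ and $g_+^2=p^2$. If $C_+=C_-=0$, then $g_+\in\{0,\pm p\}$ and $g_-\in\{0,\pm1\}$, and \eqref{curve} leaves only $\tau=p$. So, after (E2),
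\[
(g_+,g_-)=(p^2,1),\quad(p,p)\quad\text{or}\quad(p,1).
\]
In each case \eqref{C} determines $C_\pm$. By \eqref{m1}, a standard form $\psi^{21}$, $\psi^{12}$ or $\psi^{11}$ has the same $y^\pm,g_\pm$. It is integrable, so it agrees with $\phi$ on $\A_{\le2}$.

\step{Case Ib: $\alpha^+\alpha^-\ne0$ and $\delta^\pm=0$.}
Here $\kappa(1)=c$ is a nonzero constant and $K=c\kappa$. Comparing \eqref{K1} with \eqref{six} gives $c^2=-1$ and $D=-[2]c$. By (E2) take $c=i$, and choose $\omega=-ip$. Then $\alpha^\pm=y^\pm V$ and $z=U/V$.

The derivation of \eqref{B} applies with $g_\pm=\tau=0$. It gives $x^\pm=(y^\pm)^2(1-C_\pm+C_\pm/z)$ in the notation of Lemma \ref{le:even}. By that lemma $\{C_+,C_-\}=\{0,1\}$, and by (E3) we may take $C_+=0$. Thus
\begin{equation}\label{hs}
\beta^+V=(\alpha^+)^2,\qquad\beta^-U=(\alpha^-)^2 .
\end{equation}
By \eqref{m4}, $\phi$ agrees on $\A_{\le2}$ with $\psi^{\rm h}$ for $(\xi,\eta)=(y^+,y^-/y^+)$.

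\step{Case II: exactly one of $\alpha^\pm$ is nonzero.}
By (E3) let $\alpha^-=0$. By \eqref{X} and \eqref{Zr}, $\kappa=\omega$ is constant. Put $\sigma=\omega^2$. By \eqref{Y}, $\sigma\ne-1$ and $y=\alpha^+/(1+\sigma)$ is multiplicative. For $m=1,2$, the same three relations at $(m,0)$ and $(0,m)$ leave three mutually exclusive possibilities:
\begin{equation}\label{tri}
\begin{aligned}
&\alpha^+(m)=g\alpha^+\ (g\in\C^\times),&&\alpha^-(m)=0,&&\kappa(m)=\omega;\\
&\alpha^+(m)=0,&&\alpha^-(m)\ne0,&&\kappa(m)=-\omega^{-1};\\
&\alpha^+(m)=0,&&\alpha^-(m)=0,&&\kappa(m)\text{ is constant}.
\end{aligned}
\end{equation}
For $m=1$ the second one is impossible. It gives $K=-1$, so $\beta^+=0$ by \eqref{YY}, whereas $\beta^+\ne0$ by \eqref{XYb}.

Hence $\delta^-=0$ and $K$ is constant, and \eqref{K2} gives $K=p^{\pm1}$. Applying (E3) and (E4) together if necessary, we take $K=p$. Write $\alpha^+(1)=g\alpha^+$, allowing $g=0$. By \eqref{XYb},
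\[
\beta^-=0,\qquad\beta^+=y^2(1+\sigma)(1+p^{-1}\sigma g^2).
\]
If $g\ne0$ (\emph{Case IIa}), then $\sigma=p$, and \eqref{XY} gives $g^2=p^2$. If $g=0$ (\emph{Case IIb}), then \eqref{YY} gives $\sigma=-p^2$. After (E2), $\phi$ agrees on $\A_{\le2}$ with $\psi^{11}$ or $\psi^{\rm h}$ respectively, for $(\xi,\eta)=(y,0)$.

\step{Case III: $\alpha^\pm=0$.}
We claim that $\alpha^\pm(m)=0$ for $m=1,2$. Let $m$ be the least counterexample. By \eqref{X} at $(m,0)$ and \eqref{Zr} at $(0,m)$, $\kappa(m)=\kappa$ is constant. Its square is $-1$ by \eqref{Y} at $(m,0)$. If $m=2$, then \eqref{Y} at $(1,1)$ also gives $\kappa_1(1)\kappa_3(1)=-1$. In both cases $K_1K_3=1$, so $K=\pm1$. This contradicts \eqref{K2}.

By (E4) we may assume $V\ne0$ and apply Lemma \ref{le:even}. If $x^\pm=0$, then $\phi$ agrees on $\A_{\le2}$ with $\psi^{\rm tr}$. Otherwise it agrees there with $\psi^{22}$ for $(\xi,\eta)=(x^+,x^-)$. In both cases $\rho=\kappa$.

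\medskip
This settles $n=2$. Let $n\ge4$. By Proposition \ref{pr:prop} it remains to treat degree three, that is, $\kappa(2)$, $\alpha^\pm(2)$, $\beta^\pm(1)$ and $\theta^\pm$. Standard forms obey the same relations as $\phi$, so it suffices to show that the relations determine these values.

\step{Degree three in Cases Ia and IIa.}
Here $\alpha^+(1)\ne0$. So \eqref{Y} at $(1,1)$ shows that $1+\kappa_1(1)\kappa_3(1)\ne0$ and determines $\alpha^\pm(2)$. Then \eqref{X} at $(1,1)$ determines $\kappa(2)$, and \eqref{YYY} determines $\theta^\pm$. Relation \eqref{XYb} at $(0,1)$ determines $\beta^-(1)$, and in Case Ia also $\beta^+(1)$. In Case IIa, $\beta^+(1)$ is determined by \eqref{XYb} at $(1,0)$.

\step{Degree three in Case Ib.}
The operation (E4) preserves $\kappa(1)=i$ and \eqref{hs}. So we may assume that $V'=1+\omega\kappa(2)$ is nonzero. Then there are constants $g_\pm$ with
\[
\alpha^\pm(2)=g_\pm y^\pm V',\qquad U'=\tau zV',\qquad\tau=g_+g_- .
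\]
This is \eqref{g} for $m=2$ unless both $\alpha^\pm(2)$ vanish. In that case $K'$ is constant, and \eqref{K2} at $(1,0)$ gives $U'=0$, as required. Note that $\delta^\pm(1)=i\alpha^\pm(2)$.

Suppose $g_-=0$. Then $\Lambda=p^2(1-p^2)$, $\gamma^-=0$ and $\gamma^+=g_+(1-p^2)y^+K$. We have $\kappa_1\kappa_3=-K_1K_3$, and by \eqref{zeta}
\[
K_1V_2V_3+V_1V_2K_3-V_1K_2V_3=(p^{-1}-p)K_1V_2K_3 .
\]
So \eqref{YYW} takes the form $\beta_1^+(1)\beta_3^+(1)=C(y_2^+)^2V_2$, where $C$ is a constant that equals $p^4(1-p^2)$ if $g_+=0$. Lemma \ref{le:f}(c) forces $C=0$ and $\beta^+(1)=0$. Then \eqref{XYb} at $(1,0)$ gives $g_+=0$, a contradiction.

So $g_-\ne0$. If $g_+=0$, then $V'$ is constant, and \eqref{XY} with the lower sign at $(0,1)$ gives $z=1$. Hence $\tau\ne0$, and \eqref{XY} at $(0,1)$ determines both $\beta^\pm(1)$ in terms of $g_\pm$. Using $V_3'-V_2'=p\tau z_3K_1V_2'V_3'/V_1$, we find $\beta^+(1)=(g_+y^+)^2V'$.

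Now take \eqref{XY} with the upper sign at $(1,1)$ and divide it by $i(y_1^+)^2y_3^+V_1'V_3'$:
\[
g_+^3+g_+^2\,\frac{\tau z_3-p^2}{1-p^2\tau z_2}=(z_3-\tau z_2)\,\frac{p^2g_-\,\beta_2^+(2)}{(1-p^2)(y_2^+)^2}.
\]
Only $z_3$ depends on $\mu$, so we may treat it as an indeterminate and put $z_3=\tau z_2$. This gives $g_+(1-p^2\tau z_2)=p^2-\tau^2z_2$. Hence $g_+=p^2$, $\tau=p^4$ and $g_-=p^2$. Finally \eqref{YYW} determines $\theta^\pm$, since $\gamma^\mp\ne0$.

\step{Degree three in Case IIb.}
Here $\kappa=-ip$, $\kappa(1)=i$, $\alpha^+=(1-p^2)y$ and $\beta^+=(1-p^2)y^2$. We use \eqref{tri} for $m=2$. By \eqref{XYb} at $(1,0)$, $\alpha^-(2)=0$ if and only if $\beta^-(1)=0$. If $\alpha^-(2)\ne0$, then $\gamma^+=0$, and \eqref{YYW} with the lower sign gives $\beta^-(1)=0$. So both vanish.

Write $\alpha^+(2)=g\alpha^+$. By \eqref{XYb} at $(1,0)$, $\beta^+(1)=g^2\beta^+$. If $g=0$, then \eqref{YYW} gives $\Lambda=0$. But $K'$ is constant, so \eqref{K2} at $(1,0)$ gives $U'V'=0$ and therefore $\Lambda\ne0$. Thus $g\ne0$ and $K'=p$. Now \eqref{XY} at $(1,1)$ reads $g^3=p^2g^2$, so $g=p^2$. The two signs of \eqref{XXY} determine $\theta^+$ and $\theta^-$.

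\step{Degree three in Case III.}
We know that $\alpha^\pm=\delta^\pm=\gamma^\pm=0$. If $V'\ne0$, apply \eqref{K2} and \eqref{YY} at $(1,0)$ and $(0,1)$, as in the proof of Lemma \ref{le:even}. With Lemma \ref{le:f}(b) this gives constants $\tau,g_\pm$ such that
\begin{equation}\label{odd}
U'=\tau zV',\qquad\beta^\pm(1)=g_\pm x^\pm V',\qquad\Lambda=V_1'V_3'\,\frac{p^2-\tau^2z_2}{1-p^2}\ne0 .
\end{equation}

Suppose first that $x^\pm=0$. By \eqref{ex1}, the word $Y^+Y^-W^+$ gives
\[
U_2(1-K_1'K_3')=U_1'U_3'(1+p^{-2}V_2),\quad\text{that is,}\quad p^2V_1'U_2V_3'=U_1'V_2U_3' .
\]
So $V'\ne0$, and $\tau=\pm p$ unless $z=0$. This agrees with \eqref{m2} for a suitable $\epsilon$.

Otherwise we may assume $x^+\ne0$ by (E3). Relation \eqref{YYW} reads
\begin{equation}\label{last}
p^2\Lambda\,x_2^+V_2=\beta_1^+(1)\beta_3^+(1).
\end{equation}
If $V'=0$, then $\Lambda$ is a nonzero constant. So $\beta^+(1)\ne0$, and $z=0$ by Lemma \ref{le:f}(c). Then $KK'=1$, which contradicts \eqref{YY} at $(1,0)$. Hence \eqref{odd} holds, and \eqref{last} becomes $p^2(p^2-\tau^2z)=g_+^2(1-p^2z)$. So $g_+=\pm p^2$. If $z=0$, then $x^-=0$. If $z\ne0$, then $\tau=\pm p^2$, and \eqref{XX} at $(0,1)$ gives $g_+g_-=\tau$. This agrees with \eqref{m3} for suitable $\epsilon,\epsilon'$.

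It remains to show that $\theta^\pm=0$. Relation \eqref{YYY} gives $(\kappa_1\kappa_3+K_1K_3)\theta_2^\pm=0$. Expand the relation for $(Y^\pm)^2\bar Y^\pm W^\pm$ by \eqref{ex2}, and drop the terms containing $\alpha$, $\delta$ or $\gamma$. What remains is
\[
K_1K_3\theta_2^\pm=-\kappa_1\kappa_3(1-p^{\mp2}\Lambda)\theta_2^\pm .
\]
Hence $\Lambda\theta_2^\pm=0$, and $\theta^\pm=0$ by \eqref{odd}. The theorem is proved.
\end{proof}

For a boundary condition that does not depend on $n$, nondegeneracy follows from the usual invertibility requirements on an $R$ matrix.

\begin{corollary}\label{co:all}
Let $\phi$ be defined on all of $\A$. Suppose that for every $n$ the matrix $R[\phi]$ satisfies \eqref{ybe}, and that it and its partial transpose are invertible. Then $\phi$ is equivalent to a standard form on all of $\A$.
\end{corollary}
\begin{proof}
The vector $e_{0\ldots0}\otimes e_{0\ldots0}$ is an eigenvector of $R[\phi]$ with eigenvalue $\phi(1)$. The vector $e_{1\ldots1}\otimes e_{0\ldots0}$ is an eigenvector of the partial transpose with eigenvalue $\phi((-i\bk)^n)$. So $\phi$ is nondegenerate. Apply Theorem \ref{th:main} for $n=4$ and then Proposition \ref{pr:prop} for all $n$.
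\end{proof}

\appendix
\section{Exceptional solutions}\label{sec:app}

\begin{example}[$n=1$]\label{ex:1}
Put $\phi(1)=1$, $\phi(\bk)=c$, $\phi(\ba^+)=1+c^2$ and $\phi(\ba^-)=0$. All relations of length one hold for every $c\in\C$. We may regard $\phi$ as nondegenerate by giving $\phi(\bk^2)$, which does not enter $R[\phi]$, any nonzero value. By Case II above, $\phi$ is not equivalent to a standard form if $c^2\notin\{0,-1,p^{\pm1},-p^{\pm2}\}$.
\end{example}

\begin{example}[$n=3$]
Take $\psi^{\rm tr}$ with $z=0$ and $\rho=-ip$. Change its value on $(\ba^+)^3$ from $0$ to $1-p^4$, and call the result $\phi$. Let $\V_0$ be spanned by $e_{000},e_{111}$, and $\V_1$ by the other six basis vectors. On $\V_1\otimes\V_1$ the matrix $R[\phi]$ equals $R[\psi^{\rm tr}]$. On $\V_0\otimes\V_0$ it is Example \ref{ex:1} with $c=ip^2$. On $\V_0\otimes\V_1$ and $\V_1\otimes\V_0$ it is the scalar $\phi(-i\bk)=\phi((-i\bk)^2)=-p$. So \eqref{ybe} holds on each $\V_a\otimes\V_b\otimes\V_c$.

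A standard form that vanishes on both $\ba^\pm$ also vanishes on both $(\ba^\pm)^3$. Thus $\phi$ is nondegenerate and integrable, but is not equivalent to a standard form.
\end{example}

\begin{example}[a degenerate family for all $n$]
Assume that $p$ is not a root of unity. Let $P$ be the flip of $\V\otimes\V$. Then $P=R[\pi]$ for the character $\pi:\ba^\pm\mapsto1$, $\bk\mapsto0$.

Let $\psi$ be $\psi^{22}$ at the excluded value $\xi=\eta=1$, with $\epsilon=\epsilon'=1$ and $\rho=i$. It is well defined, and it is integrable by the proof of Proposition \ref{pr:std}. Since $K=0$, it agrees with $\pi$ on $\A_{++}$ by \eqref{chi}. So $T=PR[\psi]$ satisfies the braid relation, is the identity on $\V_\pm\otimes\V_\pm$, and exchanges the two mixed sectors. On $\V_\pm\otimes\V_\mp\otimes\V_\pm$ the braid relation reads $T^2\otimes1=1\otimes T^2$. Hence $T^2$ is a scalar on the mixed sectors. Evaluation on $e_{00\ldots0}\otimes e_{10\ldots0}$ gives $T^2=1$.

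Take $S=\C$ and any $\vartheta\in\C$ with $\sinh\vartheta\neq0$. Put
\[
\mathsf b=\frac{\sinh(\lambda-\mu)}{\sinh(\lambda-\mu+\vartheta)},\qquad
\mathsf c=\frac{\sinh\vartheta}{\sinh(\lambda-\mu+\vartheta)},
\]
and let $\phi$ be $\pi,\ \mathsf b\psi,\ \mathsf c\pi,\ 0$ on $\A_{++},\A_{+-},\A_{-+},\A_{--}$. By \eqref{par}, $PR[\phi]$ is $1$ on $\V_\pm\otimes\V_\pm$ and $\mathsf c+\mathsf bT$ on the mixed sectors. For $x\in\V_\pm\otimes\V_\pm\otimes\V_\mp$, the operators $T_{12},T_{23}$ permute $x$, $T_{23}x$, $T_{12}T_{23}x$ as the flips permute the one-particle states of $(\C^2)^{\otimes3}$. So \eqref{ybe} reduces to the Yang--Baxter equation of the symmetric six-vertex model, and it holds. This is a twisted version of Maassarani's XXC construction \cite{M}.

The matrix $R[\phi]$ is invertible, since it equals $P$ at $\lambda=\mu$. But $\phi(\bk^2)=0$, and the anisotropy $\vartheta$ is unrelated to $p$. So invertibility cannot replace nondegeneracy in Theorem \ref{th:main}, and the partial transpose cannot be omitted from Corollary \ref{co:all}.
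\end{example}

\end{document}
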